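\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{exmp}{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{{\R^d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\B}{{\rm(}{\bf B}{\rm)}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\title{Exit time and survival probability\\ for all isotropic L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove sharp bounds for the expected exit time and the survival probability of an arbitrary isotropic L\'evy process in $C^{1,1}$ and $C^{1,\rm Dini}$ open sets, with constants independent of the process. This settles a conjecture of Bogdan, Grzywny and Ryznar. We also find the exact boundary smoothness which a given process requires, dimension-free bounds for the ball, and extensions to non-isotropic processes.
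\end{abstract}

\section{Introduction}

How long does a L\'evy process stay in an open set if it starts near the boundary? For a half-space the question is one-dimensional, and fluctuation theory answers it for every symmetric process. Curved boundaries are usually treated by means of barriers, at the price of regularity assumptions on the process. We show that for isotropic processes no such assumption is needed.

Let $X$ be an isotropic L\'evy process in $\Rd$ with Gaussian coefficient $\sigma^2$ and L\'evy measure $\nu$. Following Pruitt \cite{Pru}, put
\[
h(r)=\frac{\sigma^2d}{r^2}+\int_\Rd\Big(1\wedge\frac{|z|^2}{r^2}\Big)\nu(dz),\qquad v(r)=\frac1{\sqrt{h(r)}},\qquad r>0.
\]
If $h$ is unbounded, then $v$ is comparable with the renewal function $V$ of the ladder-height process of a coordinate of $X$ \cite[Proposition 2.4]{BGR}. Let $\tau_D$ be the first exit time from $D$ and $\delta_D(x)=\dist(x,D^c)$. Bogdan, Grzywny and Ryznar \cite[Theorem 4.1]{BGR} proved that for the ball $B_r=B(0,r)$,
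\begin{equation}\label{eq:BGR}
c\,v(r)v(r-|x|)\le \E^x\tau_{B_r}\le C(d)\,v(r)v(r-|x|),\qquad x\in B_r.
\end{equation}
Their lower bound requires that $X$ be unimodal and that $V'$ satisfy a Harnack-type condition $({\bf H})$, whose constant enters $c$. Their bounds for general $C^{1,1}$ sets and for the survival probability \cite[Theorem 4.6 and Section 6]{BGR} involve further quantities, which are controlled by scaling conditions. They conjectured that \eqref{eq:BGR} holds for all isotropic L\'evy processes with $c=c(d)$.

We prove the conjecture, and we remove the extra hypotheses from those other bounds as well. For \emph{every} isotropic L\'evy process and every open set $D$ which is $C^{1,1}$ at scale $r$ we obtain
\begin{equation}\label{eq:surv0}
\p^x(\tau_D>t)\approx1\wedge\frac{v(\delta_D(x))}{\sqrt t},\qquad x\in D,\quad 0<t\le c\,v(r)^2,
\end{equation}
with constants depending only on $d$. If $D$ is bounded, then
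\begin{equation}\label{eq:exit0}
\E^x\tau_D\approx v(\delta_D(x))\,v(r),\qquad x\in D,
\end{equation}
with constants depending only on $d$ and $\diam(D)/r$. The same holds for $C^{1,\omega}$ sets with a Dini modulus $\omega$, and the constants then depend also on $\omega$, but not on $X$. See Theorems~\ref{thm:surv} and~\ref{thm:exit}. We go further in three directions.

First, we determine how smooth the boundary has to be. For $d\ge2$ and a given isotropic process with unbounded $h$, the estimates \eqref{eq:surv0} and \eqref{eq:exit0} hold for all bounded sets whose normal has modulus of continuity $O(\omega)$ \emph{if and only if}
\begin{equation}\label{eq:test}
\int_0^1\log\frac{h(u)}{h(1)}\,d\omega(u)<\infty
\end{equation}
(Theorem~\ref{thm:iff}). For stable processes this is Dini's condition. For geometric stable processes it is strictly weaker.

Second, we find the exit time from the ball up to \emph{absolute} constants. With $\delta=r-|x|$,
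\begin{equation}\label{eq:ball}
\E^x\tau_{B_r}\approx
\begin{cases}
v(\sqrt d\,\delta)\,v(r/\sqrt d)&\text{if }0<\delta\le r/d,\\
v(\sqrt{r\delta}\,)^2&\text{if }r/d\le\delta\le r
\end{cases}
\end{equation}
(Theorem~\ref{thm:ball}). It follows that the best constant $c(d)$ in \eqref{eq:BGR} is of order $d^{-1/2}$.

Third, \eqref{eq:surv0} and \eqref{eq:exit0} extend to symmetric processes whose one-dimensional projections have comparable Pruitt functions, under an integral condition linking $\omega$ and $h$. Some condition of this kind is unavoidable: without isotropy \eqref{eq:exit0} may fail for the disc (Example~\ref{ex:vg}).

Let us place these results among earlier ones. The case $d=1$ of \eqref{eq:BGR} is due to Grzywny and Ryznar \cite{GR}. After \cite{BGR}, Cho, Kang and Kim \cite{CKK} treated a class of unimodal processes with low intensity of small jumps. Grzywny and Kwa\'snicki \cite{GK} proved a boundary Harnack inequality for a large class of unimodal processes, and pointed out that the decay rate in $C^{1,1}$ sets remained to be established. The role of Dini's condition is classical for the Laplacian \cite{Wid,Bur}. For subordinate Brownian motions see the test for minimal thinness in \cite{KSV}, and for stable operators see Grube \cite{Gru} and Cho and Song \cite{CS}.

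The closest recent work is that of Grube and Ros-Oton \cite{GRO}. For symmetric processes with characteristic exponent $\psi(\xi)\approx|\xi|^\alpha$ they obtain the decay $\delta_D^{\alpha/2}$ provided $\int_0^1\omega(u)^{\alpha/2}du/u<\infty$. They also prove H\"older regularity and a boundary Harnack principle, which we do not consider. For their class of processes our condition is
\begin{equation}\label{eq:galpha}
\int_0^1g_\alpha(\omega(u))\frac{du}u<\infty,\qquad\text{where for }\eps\le1,\quad
g_\alpha(\eps)\approx\begin{cases}\eps^\alpha,&\alpha<1,\\ \eps\log(e/\eps),&\alpha=1,\\ \eps,&\alpha>1.\end{cases}
\end{equation}
It is weaker than theirs, and it is optimal in that class (Example~\ref{ex:cyl}).

Our proofs use neither barriers nor $V'$. For lower bounds we use the Wiener--Hopf factorization of Spitzer and Baxter \cite{Spi,Bax} (see also \cite{GP}), keeping track of all $d$ coordinates. It expresses the Green measure of a half-space through a Poisson point process with explicit intensity, and this lets us bound the chance of visiting the thin region between the boundary and its tangent plane. Upper bounds then follow from lower bounds, by an inequality between the survival probabilities in two sets with small overlap (Lemma~\ref{lem:dual}). Its proof is modelled on Sparre Andersen's splitting of a path at the minimum \cite{SA}.

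Section~\ref{sec:prel} contains notation and the factorization. In Section~\ref{sec:comp} we prove \eqref{eq:surv0} under a summability condition \B, which we verify in Section~\ref{sec:surv}. Section~\ref{sec:exit} deals with the expected exit time. In Section~\ref{sec:disc} we prove necessity of the integral tests and give examples.

\section{Preliminaries}\label{sec:prel}

The relation $f\approx g$ means that $C^{-1}f\le g\le Cf$. Positive constants $c,C$ may vary between occurrences, and they are absolute unless we say otherwise. The letter $\theta$ denotes a unit vector, and $z_\theta=\langle z,\theta\rangle$.

A \emph{modulus} is a continuous, concave, increasing, unbounded function $\omega$ on $[0,\infty)$ with $\omega(0)=0$. It is \emph{Dini} if $\int_0^1\omega(u)du/u<\infty$. Put $\phi(\rho)=\int_0^\rho\omega(u)du$. Then $\phi$ is convex and
\[
\rho\,\omega(\rho)/2\le\phi(\rho)\le\rho\,\omega(\rho),\qquad \phi(\lambda\rho)\le\lambda^2\phi(\rho)\quad\text{for }\lambda\ge1.
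\]
The set
\[
K_\theta=\{y\in\Rd:\ y_\theta>\phi(|y|)\}
\]
is open, bounded and convex, and $0\in\partial K_\theta$.

\begin{definition}
A nonempty open set $D\ne\Rd$ is $C^{1,\omega}$ \emph{at scale} $r>0$ if for each $x_0\in\partial D$ there is $\theta$ such that $x_0+rK_\theta\subset D$ and $x_0+rK_{-\theta}\subset D^c$.
\end{definition}

For $\omega(u)=u$ we have $K_\theta=B(\theta,1)$, and we recover the $C^{1,1}$ sets at scale $r$ of \cite{BGR}. If $x_0$ is a boundary point nearest to $x\in D$, then $x=x_0+\delta_D(x)\theta$. Indeed, $B(x,\delta_D(x))$ is disjoint from $x_0+rK_{-\theta}$, and the latter set contains an initial segment of every open ray from $x_0$ with direction $e$ such that $e_\theta<0$.

Suppose that $D=\{F>0\}$, where $|\nabla F(y)-\nabla F(z)|\le\omega(|y-z|)$ on $\Rd$ and $|\nabla F|\ge1/M$ on $\partial D$. Then $D$ is $C^{1,M\omega}$ at scale $1$, because $|F(x_0+y)-\langle\nabla F(x_0),y\rangle|\le\phi(|y|)$ for $x_0\in\partial D$. This applies to $K_\theta$ itself, with some $M$. Namely, take $F(y)=(y_\theta-\phi(|y|))/3$; this function is concave with a positive maximum, so its gradient does not vanish on $\partial K_\theta$.

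\subsection{Symmetric L\'evy processes}

Throughout the paper $X$ is a symmetric L\'evy process in $\Rd$, with $\E e^{i\langle\xi,X_t\rangle}=e^{-t\psi(\xi)}$ and
\[
\psi(\xi)=\langle\Sigma\xi,\xi\rangle+\int_\Rd(1-\cos\langle\xi,z\rangle)\nu(dz)\not\equiv0.
\]
Under $\p^x$ it starts at $x$, and $\p=\p^0$. We let $\tau_D=\inf\{t>0:X_t\notin D\}$. The functions $h$ and $v$ are defined as in the Introduction, with $\tr\Sigma$ in place of $\sigma^2d$. They are continuous, and
\begin{equation}\label{eq:doub}
v(r)\le v(\lambda r)\le\lambda v(r),\qquad\lambda\ge1.
\end{equation}
The same functions for the projection $X^\theta=\langle X,\theta\rangle$ are denoted by $h_\theta$ and $v_\theta$. Clearly $h_\theta\le h\le\sum_ih_{e_i}$. We call $X$ \emph{nondegenerate} if $h$ is unbounded and $h_\theta\ge\kappa h$ for some $\kappa>0$ and all $\theta$. An isotropic process with unbounded $h$ is nondegenerate with $\kappa=1/d$. If $h$ is bounded, then $X$ is compound Poisson.

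We need three standard estimates, all with absolute constants. Removing the jumps longer than $r$ and using Doob's inequality, we get
\begin{equation}\label{eq:max}
\p\Big(\sup_{u\le t}|X_u|\ge r\Big)\le2th(r),\qquad\E\big(1\wedge|X_t|/r\big)^2\le2th(r).
\end{equation}
The concentration inequality for infinitely divisible laws \cite[Chapter III]{Pet} reads
\begin{equation}\label{eq:conc}
\sup_{a\in\R}\p(a\le X^\theta_t\le a+s)\le Cv_\theta(s)/\sqrt t.
\end{equation}
If $h_\theta$ is unbounded, then by \cite[Theorem 3.1]{KMR} and \cite[Propositions 2.4 and 2.6]{BGR},
\begin{equation}\label{eq:half}
\p\Big(\inf_{u\le t}X^\theta_u>-s\Big)\approx1\wedge\frac{v_\theta(s)}{\sqrt t},\qquad s,t>0.
\end{equation}
We also use Pruitt's bound $\E^x\tau_D\le C(d)\,v(\diam D)^2$ \cite{Pru}.

If $X$ is isotropic, then we may write $X_t=|X_t|\Theta$, where $\Theta$ is uniform on the unit sphere and independent of $|X_t|$. The variable $\Gamma=\sqrt d\,|\Theta_\theta|$ satisfies
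\begin{equation}\label{eq:Gamma}
\E\Gamma^2=1,\qquad\E\Gamma^4\le3,\qquad\p(\Gamma\le a)\le Ca.
\end{equation}
Thus $\E(1\wedge a^2\Gamma^2)\approx1\wedge a^2$, and $\p(|X_t|\le r)\le\frac43\p(|X_t^\theta|\le2r/\sqrt d)$. With \eqref{eq:conc} this gives, for isotropic $X$ and with absolute constants,
\begin{equation}\label{eq:iso}
v_\theta(s)\approx v(\sqrt d\,s),\qquad\p(|X_t|\le r)\le Cv(r)/\sqrt t.
\end{equation}

\subsection{Wiener--Hopf factorization in $\Rd$}

In this subsection $\theta$ is fixed and $h_\theta$ is unbounded, so that $X^\theta_t$ has no atoms \cite[Theorem 27.4]{Sat}. Let $T$ be an exponential time with rate $q>0$, independent of $X$. Define
\[
\Pi(dz)=\ind_{\{z_\theta>0\}}\int_0^\infty e^{-qt}\,\p(X_t\in dz)\frac{dt}t.
\]
The measure $\Pi$ is infinite, but by \eqref{eq:max},
\begin{equation}\label{eq:Pi}
\int\big(1\wedge|z|/\rho\big)\Pi(dz)\le3\sqrt{h(\rho)/q},\qquad\rho>0.
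\end{equation}
Let $\{Z_i\}$ be a Poisson point process with intensity $\Pi$. The sum $Y=\sum_iZ_i$ converges absolutely. Let $\hat Y$ be an independent copy of $Y$. The next lemma is essentially classical; we include a proof because we need the $d$-dimensional form.

\begin{lem}\label{lem:WH}
The pairs $(\inf_{t\le T}X^\theta_t,\,X_T)$ and $(-\hat Y_\theta,\,Y-\hat Y)$ have the same law.
\end{lem}

\begin{proof}
Let $\eps>0$, $p=e^{-q\eps}$, $R_n=X_{n\eps}$ and $N=\lfloor T/\eps\rfloor$. The minimum of $\langle R_n,\theta\rangle$ over $0\le n\le N$ is attained at an a.s.\ unique index $J$. Put
\[
U(dz)=\sum_{n\ge0}p^n\,\p\big(R_n\in dz;\ \langle R_j,\theta\rangle>0\text{ for }1\le j\le n\big).
\]
We sum over the values of $J$ and $N-J$, reverse the order of the first $J$ steps, and use symmetry. This shows that $(-R_J,R_N-R_J)$ has law $(1-p)\,U\otimes U$.

Let $P$ be the law of $R_1$ and $I$ the unit mass at $0$. Let $L$ and $\check L$ be the restrictions of $\sum_{n\ge1}p^nP^{*n}/n$ to $\{z_\theta>0\}$ and $\{z_\theta<0\}$. With convolution exponentials, $I-pP=\exp(-L-\check L)$, so
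\[
U*\exp(-L)=U*(I-pP)*\exp(\check L).
\]
The left side is $I$ plus a signed measure on $\{z_\theta>0\}$. The right side is concentrated on $\{z_\theta\le0\}$, since $U=I+\ind_{\{z_\theta>0\}}\,p\,U*P$. Hence both sides equal $I$, and $U=\exp(L)$. So $-R_J$ and $R_N-R_J$ are independent and compound Poisson, with L\'evy measure $L$.

The integral $\int(e^{i\langle\xi,z\rangle}-1)L(dz)$ is a Riemann sum, with mesh $\eps$, of
\[
t\mapsto t^{-1}e^{-qt}\,\E\big[e^{i\langle\xi,X_t\rangle}-1;\,X_t^\theta>0\big].
\]
This function is continuous, and it is $O(t^{-1/2}e^{-qt})$ by \eqref{eq:max}. Therefore $(-R_J,R_N-R_J)$ tends in law to $(\hat Y,Y)$ as $\eps\to0$. Finally, $(\langle R_J,\theta\rangle,R_N)\to(\inf_{t\le T}X^\theta_t,X_T)$ a.s.
\end{proof}

Let $\HH=\{y:y_\theta>0\}$ and $w(s)=\p(Y_\theta<s)$ for $0<s\le\infty$. Since $\Pi$ is infinite, $Y_\theta$ has no atoms. By Lemma~\ref{lem:WH},
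\begin{equation}\label{eq:Green}
\p^x(T<\tau_\HH,\ X_T\in\cdot\,)=\p(\hat Y_\theta<x_\theta,\ x-\hat Y+Y\in\cdot\,),\qquad x\in\HH.
\end{equation}
In particular $\p^x(T<\tau_\HH)=w(x_\theta)$, and \eqref{eq:half} gives
\begin{equation}\label{eq:w}
w(s)\approx1\wedge\sqrt q\,v_\theta(s),\qquad w(2s)\le Cw(s).
\end{equation}
For $\rho>0$ and $0<s\le\infty$ we put
\[
S_s=\sum_i|Z_i|\,\ind_{\{\langle Z_i,\theta\rangle<s\}},\qquad\beta(\rho,s)=\p(S_s\ge\rho).
\]
Note that $\beta$ is non-decreasing in $s$ and non-increasing in $q$. On the event $\{Y_\theta<s\}$ we have $|Y|\le S_\infty=S_s$. This event is decreasing in the point configuration, while $\{S_s\ge\rho\}$ is increasing. By the Harris--FKG inequality for Poisson processes \cite[Theorem 20.4]{LP}, such events are negatively correlated. Hence
\begin{equation}\label{eq:Harris}
\p(Y_\theta<s,\ S_\infty\ge\rho)\le w(s)\,\beta(\rho,s).
\end{equation}

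To estimate $\beta$ we use the integrals
\[
m_p=m_p(\rho,s)=\int_{\{z_\theta<s\}}\big(1\wedge|z|/\rho\big)^p\,\Pi(dz).
\]
Let $W$ be the sum of $1\wedge|Z_i|/\rho$ over the points with $\langle Z_i,\theta\rangle<s$. Then $\beta(\rho,s)=\p(W\ge1)$, and the first three moments of $W$ are $m_1$, $m_2+m_1^2$ and $m_3+3m_1m_2+m_1^3$. Since $m_2^2\le m_1m_3$, Markov's inequality yields
\begin{equation}\label{eq:mom}
\beta(\rho,s)\le\min\big\{m_1,\ m_2+m_1^2,\ 3(m_3+m_1^3)\big\}.
\end{equation}

\section{Comparison with the half-space}\label{sec:comp}

In this section $X$ is nondegenerate and $\omega$ is a fixed modulus. Let $\rho_k=2^{-k}$ for $k\ge0$. Let $s_0=\infty$, and $s_k=\phi(16\rho_k)$ for $k\ge1$.

\begin{definition}
Condition \B\ holds if there is a summable sequence $(b_k)$ such that, for $q=h(1)$ and every $\theta$,
\[
\beta(\rho_k,2s_k)\le b_k,\qquad k\ge1.
\]
\end{definition}

\begin{prop}\label{prop:low}
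Assume \B. There are an absolute constant $c$, and $c_1\in(0,1]$ depending only on $(b_k)$, such that
\begin{equation}\label{eq:low}
\p^{\delta\theta}(\tau_{K_\theta}>t)\ge c\Big(1\wedge\frac{v_\theta(\delta)}{\sqrt t}\Big)
\end{equation}
whenever $0<t\le c_1v(1)^2$, $\delta>0$ and $\phi(2\delta)\le\delta/2$.
\end{prop}

\begin{proof}
Put $\beta_k=\beta(\rho_k,2s_k)$ for $k\ge0$, and let $\eps_0\le1/2$ be an absolute constant to be chosen below. By \eqref{eq:mom}, \eqref{eq:Pi} and \eqref{eq:doub}, $\beta_k\le3\cdot2^k\sqrt{h(1)/q}$. Also, $\beta_k\le b_k$ if $k\ge1$ and $q\ge h(1)$. So there is $M\ge1$, depending only on $(b_k)$, such that $\sum_k\beta_k\le\eps_0$ for $q\ge Mh(1)$. We claim that for such $q$ and $\gamma=\delta/2$,
\begin{equation}\label{eq:lowT}
\p^{\delta\theta}(\tau_{K_\theta}>T)\ge w(\gamma)/2.
\end{equation}

We move the starting point to the origin. Let $\zeta$ be the exit time from $K_\theta-2\gamma\theta$, and $\tau$ the exit time from $\{y:y_\theta>-\gamma\}$. Since $\p(T<\tau)=w(\gamma)$, it suffices to show that $\p(\zeta\le T<\tau)\le w(\gamma)/2$.

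Suppose that $\zeta<\tau$, and write $y=X_\zeta$ and $a=y_\theta+\gamma>0$. Then $a+\gamma\le\phi(|y|+2\gamma)$. As $\phi(4\gamma)\le\gamma$, this forces $|y|>2\gamma$, and so $a+\gamma\le\phi(2|y|)$. Let
\[
A_0=\{|y|\ge4\},\qquad A_k=\{4\rho_k\le|y|<8\rho_k\},\quad k\ge1.
\]
If $y\in A_k$, then $a<s_k$ and $\gamma<s_k$. By the strong Markov property and the lack of memory of $T$,
\[
\p(\zeta\le T<\tau)=\sum_{k:\,s_k>\gamma}P_k,\qquad P_k=\E\big[w(a);\ \zeta<T\wedge\tau,\ X_\zeta\in A_k\big].
\]
For $k$ in this sum, consider the event
\[
E_k=\{T<\tau,\ |X_T|\ge2\rho_k,\ X_T^\theta+\gamma<2s_k\}.
\]
If $y\in A_k$ and $0<a=y_\theta+\gamma<s_k$, then by \eqref{eq:Green} and \eqref{eq:Harris},
\[
\p^y(E_k)\ge\p(\hat Y_\theta<a,\,|\hat Y|<\rho_k)\,\p(Y_\theta<s_k,\,|Y|<\rho_k)\ge w(a)w(s_k)(1-\beta_k)^2.
\]
Hence $\p(E_k)\ge w(s_k)P_k/4$. On the other hand, for the process started at $0$ the event $E_k$ requires, in the representation \eqref{eq:Green}, that $\hat Y_\theta<\gamma$, $Y_\theta<2s_k$ and $|Y|\vee|\hat Y|\ge\rho_k$. Using \eqref{eq:Harris} and $\gamma<s_k$, we get
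\[
\p(E_k)\le2w(\gamma)w(2s_k)\beta_k.
\]
By \eqref{eq:w}, $P_k\le C\beta_kw(\gamma)$. Summing over $k$ gives \eqref{eq:lowT} if $\eps_0$ is small enough.

To pass to a fixed time $t$, take $q=\eta/t$ with $\eta\in(0,1)$, and write $m=1\wedge v_\theta(\delta)/\sqrt t$. If $t\le\eta v(1)^2/M$, then by \eqref{eq:w}, \eqref{eq:lowT}, $K_\theta\subset\HH$ and \eqref{eq:half},
\[
c\sqrt\eta\,m\le\p^{\delta\theta}(\tau_{K_\theta}>t)+q\int_0^t\p^{\delta\theta}(\tau_\HH>u)\,du\le\p^{\delta\theta}(\tau_{K_\theta}>t)+C\eta\,m.
\]
A small absolute $\eta$ gives \eqref{eq:low}.
\end{proof}

The next lemma turns lower bounds into upper bounds. It holds for every L\'evy process.

\begin{lem}\label{lem:dual}
If $A$ and $B$ are open sets containing $0$, then
\[
\p(\tau_A>T)\,\p(\tau_B>T)\le2\,\p(\tau_A>T,\ X_T\in B).
\]
\end{lem}

\begin{proof}
Denote the three probabilities by $a$, $b$ and $g$, in this order. For $0<u<T$ consider the two conditions
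\[
X_u-X_{t-}\in B\ \text{ for all }t\in[0,u],\qquad X_t-X_u\in A\ \text{ for all }t\in[u,T],
\]
where $X_{0-}=0$. Call $u$ \emph{good} if both hold, and let $N\le T$ be the Lebesgue measure of the set of good times. For fixed $u$ the process $(X_u-X_{(u-s)-})_{0\le s\le u}$ has the law of $(X_s)_{0\le s\le u}$ \cite[Lemma II.2]{Ber}. By independence of increments,
\[
\E N=\int_0^\infty\!\!\int_0^\infty qe^{-q(u+s)}\,\p(\tau_B>u)\,\p(\tau_A>s)\,ds\,du=ab/q.
\]
Fix $u<u'$. If both times are good, then, up to a null event, the following hold:
\begin{itemize}
\item the first condition at $u$;
\item $X_t-X_u\in A$ for $t\in[u,u']$, and $X_{u'}-X_u\in B$;
\item the second condition at $u'$.
\end{itemize}
These three events depend on increments over disjoint intervals. Therefore
\begin{align*}
\E N^2&\le2\iiint qe^{-q(u+s+s')}\,\p(\tau_B>u)\,\p(\tau_A>s,X_s\in B)\,\p(\tau_A>s')\,du\,ds\,ds'\\
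&=2abg/q^2.
\end{align*}
The inequality $(\E N)^2\le\E N^2$ gives $ab\le2g$.
\end{proof}

\begin{lem}\label{lem:layer}
If $A\ne\Rd$ is open and convex, then for $x\in A$ and $s>0$,
\[
\E^x\int_0^{\tau_A}\ind_{\{\delta_A(X_t)\le s\}}\,dt\le C\kappa^{-1}v(s)^2.
\]
\end{lem}

\begin{proof}
Let $L=\{y:\delta_A(y)\le s\}$. Using supporting half-spaces and \eqref{eq:half}, we find $t_0=C\kappa^{-1}v(s)^2$ such that $\p^y(\tau_A>t_0)\le1/2$ for $y\in L\cap A$. Let $\zeta_1$ be the first entrance time of $L$, and $\zeta_{n+1}=\inf\{t\ge\zeta_n+t_0:X_t\in L\}$. By the strong Markov property, $\p^x(\zeta_n<\tau_A)\le2^{1-n}$. The time spent in $L$ before $\tau_A$ is at most $t_0\sum_n\ind_{\{\zeta_n<\tau_A\}}$, whose mean is at most $2t_0$.
\end{proof}

\begin{prop}\label{prop:two}
Assume \B, and let $D$ be $C^{1,\omega}$ at scale $1$. Then \eqref{eq:surv0} holds with $r=1$, and with constants depending only on $\kappa$, $\omega$ and $(b_k)$.
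\end{prop}

\begin{proof}
In this proof constants may depend on $\kappa$, $\omega$ and $(b_k)$. Choose $\delta_*\in(0,1]$ so that $\phi(2\delta)\le\delta/2$ for $\delta\le\delta_*$. Let $x\in D$, $\delta=\delta_D(x)$ and $t\le(c_1\wedge\delta_*^2/4)\,v(1)^2$. If $\delta\ge\delta_*$, then $v(\delta)\ge\sqrt t$, and $\p^x(\tau_D>t)\ge1/2$ by \eqref{eq:max}. So we are done in this case.

Let $\delta<\delta_*$. After a translation, $x=\delta\theta$, $K_\theta\subset D$ and $K_{-\theta}\subset D^c$. The lower bound follows from Proposition~\ref{prop:low}, as $v_\theta\ge v$.

For the upper bound we may assume that $v(\delta)\le\sqrt t$. Put
\[
A=K_{-\theta}+\delta\theta,\qquad B=D-\delta\theta,\qquad q=1/t.
\]
Both sets contain $0$. If $y\in A\cap B$, then $y+\delta\theta\notin K_{-\theta}$. Hence $y+2\delta\theta\notin A$, and $\delta_A(y)\le2\delta$. Since $\p(T\le t)=1-e^{-1}$, Lemmas~\ref{lem:dual} and~\ref{lem:layer} give
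\[
\p(\tau_A>t)\,\p(\tau_B>t)\le Cq\,\E\int_0^{\tau_A}\ind_B(X_u)\,du\le Cv(\delta)^2/t.
\]
By Proposition~\ref{prop:low} for the direction $-\theta$, we have $\p(\tau_A>t)\ge cv(\delta)/\sqrt t$. Thus $\p^x(\tau_D>t)=\p(\tau_B>t)\le Cv(\delta)/\sqrt t$.
\end{proof}

\section{Estimates of survival probability}\label{sec:surv}

We now verify \B. In the two lemmas below $q=h(1)$. We use the inequality $2s_k\le512\,\rho_k\omega(\rho_k)$, $k\ge1$. For isotropic $X$ we define a measure on $(0,\infty)$ by
\[
\mu(du)=\int_0^\infty e^{-qt}\,\p(|X_t|\in du)\frac{dt}t.
\]

\begin{lem}\label{lem:iso}
Let $X$ be isotropic with unbounded $h$.
\begin{enumerate}
\item[\rm(a)] If $\omega$ is Dini, then \B\ holds with $b_k=C\sqrt d\,\omega(\rho_k)$.
\item[\rm(b)] Condition \eqref{eq:test} is equivalent to $\int\omega(u\wedge1)\mu(du)<\infty$, and it implies \B.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:max} and \eqref{eq:iso},
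\begin{equation}\label{eq:dyad}
\mu([u,2u])\le C\int_0^\infty\min\big\{th(u),(th(u))^{-1/2}\big\}\frac{dt}t\le C,\qquad u>0.
\end{equation}
Let $\tilde s=\sqrt d\,s$. By isotropy and \eqref{eq:Gamma},
\[
m_p(\rho,s)\le C\int(1\wedge u/\rho)^p\,(1\wedge\tilde s/u)\,\mu(du).
\]
The function $f(u)=\min\{u/\tilde s,\tilde s/u\}$ satisfies $(1\wedge\tilde s/u)^3\le f(u)\,\tilde s/u$. By H\"older's inequality,
\[
m_1^3\le C\Big(\int f^{1/2}d\mu\Big)^2\int(1\wedge u/\rho)^3\,\frac{\tilde s}u\,\mu(du),
\]
and $\int f^{1/2}d\mu\le C$ by \eqref{eq:dyad}. Now \eqref{eq:mom} and \eqref{eq:dyad} yield
\begin{equation}\label{eq:betaiso}
\beta(\rho,s)\le C\sqrt d\,s\int(1\wedge u/\rho)^3\,\frac{\mu(du)}u\le C\sqrt d\,\frac s\rho.
\end{equation}
This proves (a).

By monotonicity and concavity of $\omega$,
\[
\sum_{k\ge1}\frac{\rho_k\omega(\rho_k)}u\,(1\wedge u/\rho_k)^3
\le\omega(u\wedge1)\Big(\sum_{\rho_k\le u}\frac{\rho_k}u+\sum_{\rho_k>u}\frac u{\rho_k}\Big)\le4\,\omega(u\wedge1).
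\]
So the first inequality in \eqref{eq:betaiso} gives \B\ whenever the integral
\[
\int\omega(u\wedge1)\,\mu(du)=\int_0^1\mu((u,\infty))\,d\omega(u)
\]
is finite. It remains to show that
\[
\big|\mu((u,\infty))-\log(h(u)/q)\big|\le C,\qquad 0<u\le1.
\]
In the integral defining $\mu((u,\infty))$, the times $t\le1/h(u)$ contribute at most $2$ by \eqref{eq:max}, and the times $t\ge1/q$ contribute at most $1$. For $1/h(u)<t<1/q$ we have, by \eqref{eq:iso},
\[
0\le1-e^{-qt}\,\p(|X_t|>u)\le qt+C(th(u))^{-1/2}.
\]
The integral of the right side against $dt/t$ over this interval is at most $C$.
\end{proof}

For $\alpha,\eps>0$ define
\[
g_\alpha(\eps)=\int_0^\infty(1\wedge y)^\alpha\,(1\wedge\eps/y)\frac{dy}y.
\]
This function is increasing and concave, and for $\eps\le1$ it has the size stated in \eqref{eq:galpha}.

\begin{lem}\label{lem:aniso}
\begin{enumerate}
\item[\rm(a)] If $X$ is nondegenerate, then $m_1(\rho,\rho)\le C(\kappa)$ and $\beta(\rho,s)\le C(\kappa)\,v(s)/v(\rho)$.
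\item[\rm(b)] If $\psi(\xi)\approx|\xi|^\alpha$ on $\Rd$, where $0<\alpha\le2$, then $X$ is nondegenerate, $v(r)\approx r^{\alpha/2}$ and $\beta(\rho,s)\le C(X)\,g_\alpha(s/\rho)$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $s\le\rho$. Let $Q_t(s)=\sup_a\p(a\le X_t^\theta\le a+s)$. Writing $X_{2t}$ as the sum of two independent copies of $X_t$, we get
\[
\E\big[(1\wedge|X_{2t}|/\rho)^p;\ 0<X^\theta_{2t}<s\big]\le2^p\,\E(1\wedge|X_t|/\rho)^p\;Q_t(s).
\]
Thus by \eqref{eq:max}, for $p=1,2$,
\begin{equation}\label{eq:mp}
m_p\le C\int_0^\infty(1\wedge th(\rho))^{p/2}\,Q_t(s)\frac{dt}t.
\end{equation}

In case (a) we use \eqref{eq:conc} and substitute $y=\sqrt t/v(\rho)$. This gives $m_p\le C(\kappa)g_p(\eps)$ with $\eps=v(s)/v(\rho)\le1$. Since $g_2(\eps)+g_1(\eps)^2\le C\eps$, the claim follows from \eqref{eq:mom}.

In case (b) we have $h_\theta(r)\approx\sup_{0\le u\le1/r}\psi(u\theta)\approx r^{-\alpha}$ by \cite[Proposition 2.4]{BGR}, uniformly in $\theta$. Hence also $h(r)\approx r^{-\alpha}$. Fourier inversion gives $Q_t(s)\le C(X)(1\wedge st^{-1/\alpha})$. Substituting $y=t^{1/\alpha}/\rho$ in \eqref{eq:mp}, we obtain $m_p\le C(X)g_{p\alpha/2}(s/\rho)$. Finally, $g_{\alpha/2}^2\le C(\alpha)g_\alpha$ on $(0,1]$, and we apply \eqref{eq:mom}.
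\end{proof}

\begin{thm}\label{thm:surv}
Assume one of the following:
\begin{enumerate}
\item[\rm(i)] $X$ is isotropic and $\omega$ is Dini;
\item[\rm(ii)] $X$ is isotropic, $h$ is unbounded and \eqref{eq:test} holds;
\item[\rm(iii)] $X$ is nondegenerate and $\displaystyle\int_0^1\frac{v(u\,\omega(u))}{v(u)}\frac{du}u<\infty$;
\item[\rm(iv)] $\psi(\xi)\approx|\xi|^\alpha$ on $\Rd$, where $0<\alpha\le2$, and \eqref{eq:galpha} holds.
\end{enumerate}
Let $r>0$. There is $C_1$ such that for every $D$ which is $C^{1,\omega}$ at scale $r$, every $x\in D$ and $0<t\le v(r)^2/C_1$,
\begin{equation}\label{eq:surv}
\frac1{C_1}\Big(1\wedge\frac{v(\delta_D(x))}{\sqrt t}\Big)\le\p^x(\tau_D>t)\le C_1\Big(1\wedge\frac{v(\delta_D(x))}{\sqrt t}\Big).
\end{equation}
In case {\rm(i)}, $C_1=C_1(d,\omega)$; for $C^{1,1}$ sets it depends only on $d$. In the other cases $C_1=C_1(X,\omega,r)$.
\end{thm}

\begin{proof}
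Replacing $X$ by $X/r$ changes $v$ into $v(r\,\cdot)$. By \eqref{eq:doub} this preserves each of (i)--(iv), so we may take $r=1$. If $h$ is unbounded, then \B\ holds by Lemma~\ref{lem:iso} or Lemma~\ref{lem:aniso}, and Proposition~\ref{prop:two} applies. In case (i), $\kappa=1/d$ and $(b_k)$ depends only on $d$ and $\omega$.

It remains to treat compound Poisson $X$ in case (i). Add to $X$ an independent Brownian motion multiplied by $1/n$, and call the sum $X^{(n)}$. The function $v$ of $X^{(n)}$ converges to that of $X$, and the constants obtained above do not depend on $n$. On $[0,t]$ the path of $X$ takes finitely many values, and $X^{(n)}\to X$ uniformly. So if $x+X$ stays in $D$ on $[0,t]$, then so does $x+X^{(n)}$ for large $n$. Fatou's lemma gives the upper bound.

Next, let $x=\delta\theta\in K_\theta$. If $x+2X^{(n)}$ stays in $K_\theta$ on $[0,t]$ for infinitely many $n$, then $x+2X$ stays in $\overline{K_\theta}$. By convexity, $x+X$ then stays in $K_\theta$. Applying Proposition~\ref{prop:low} to $2X^{(n)}$, we conclude that \eqref{eq:low} holds for $X$, with $c$ and $c_1$ reduced by absolute factors. The lower bound follows as in Proposition~\ref{prop:two}.
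\end{proof}

\section{Estimates of the expected exit time}\label{sec:exit}

The first result of this section contains \eqref{eq:exit0}, and hence the conjecture of \cite{BGR}.

\begin{thm}\label{thm:exit}
Under any of the assumptions of Theorem~\ref{thm:surv} there is $C_2$, depending only on $C_1$, $d$ and $\omega$, such that for every bounded $D$ which is $C^{1,\omega}$ at scale $r$, and every $x\in D$,
\begin{equation}\label{eq:exit}
\frac1{C_2}\,v(\delta_D(x))\,v(r)\le\E^x\tau_D\le C_2\,\frac{v(\diam D)^2}{v(r)^2}\,v(\delta_D(x))\,v(r).
\end{equation}
\end{thm}

\begin{proof}
Let $\delta=\delta_D(x)$ and $t_0=v(r)^2/C_1$. If $\delta\le r$, then the lower bound follows from \eqref{eq:surv} and $\E^x\tau_D\ge t_0\,\p^x(\tau_D>t_0)$. If $\delta>r$, then $\E^x\tau_D\ge v(\delta)^2/8$ by \eqref{eq:max}. By the Markov property, \eqref{eq:surv} and Pruitt's bound,
\begin{align*}
\E^x\tau_D&\le\int_0^{t_0}\p^x(\tau_D>t)\,dt+\p^x(\tau_D>t_0)\sup_y\E^y\tau_D\\
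&\le C_1v(\delta)\Big(2\sqrt{t_0}+C(d)\frac{v(\diam D)^2}{\sqrt{t_0}}\Big).
\end{align*}
Since $\diam D\ge r\diam K_\theta$, we have $v(r)\le C(\omega)v(\diam D)$, and the upper bound follows.
\end{proof}

\begin{thm}\label{thm:ball}
For every isotropic L\'evy process, \eqref{eq:ball} holds with absolute constants.
\end{thm}

\begin{proof}
By scaling we take $r=\sqrt d$, so that $r/\sqrt d=1$ and $r/d=1/r$. Write $\tau=\tau_{B_r}$, $e(y)=\E^y\tau$ and $x=-|x|\theta$. For $1/(4r)\le\delta\le1/r$ both expressions in \eqref{eq:ball} are comparable with $v(1)^2$.

\emph{Lower bound.} Let $\delta\le1/(4r)$, and take $\omega(u)=u/r$. Then $K_\theta=B(r\theta,r)$ and $\phi(2\delta)\le\delta/2$. Lemma~\ref{lem:iso}(a) gives \B\ with $b_k=C\rho_k$, which does not depend on $d$. We apply \eqref{eq:low}, extended above to compound Poisson processes, at $t=cv(1)^2$. By \eqref{eq:iso},
\[
e(x)\ge t\,\p^x(\tau>t)\ge c\,v(r\delta)v(1).
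\]
Now let $\delta\ge1/(4r)$ and $\ell=\sqrt{r\delta}\ge1/2$. Since $r^2-|x|^2\ge r\delta$, the point $x+z$ is in $B_r$ if $|z|<\ell/2$ and $|z_\theta|<\delta/4$. By \eqref{eq:iso}, $h_\theta(\delta)\approx h(\ell^2)\le Ch(\ell)$. Applying \eqref{eq:max} to $X$ and to $X^\theta$, we get $\p^x(\tau\le t)\le Cth(\ell)$. Hence $e(x)\ge cv(\ell)^2$.

\emph{Upper bound.} By the approximation used for Theorem~\ref{thm:surv} and Fatou's lemma, we may assume that $h$ is unbounded. Let $F(y)=r^2-|y|^2$ and $\ell(y)=\sqrt{1\vee F(y)}$. We first show that the finite number
\[
\Lambda=\sup_{y\in B_r}e(y)/v(\ell(y))^2
\]
is bounded by an absolute constant. This gives the upper bound for $\delta\ge1/r$, because $F(x)\le2r\delta$.

Fix any $x\in B_r$, and put $\ell=\ell(x)$ and $t=Mv(\ell)^2$. Under $\p$ write $X_t=\ell U\Theta$, where $U=|X_t|/\ell$. Since $|\langle x,X_t\rangle|\le\ell U\Gamma$ and $\ell\ge1$,
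\[
F(x+X_t)\le\ell^2(1+2U\Gamma-U^2)\le\ell^2(1+\Gamma^2).
\]
In particular $x+X_t\in B_r$ only if $U\le1+2\Gamma$. By \eqref{eq:iso}, $\p(U\le a)\le Ca/\sqrt M$ for $a\ge1$. The Markov property, \eqref{eq:doub} and \eqref{eq:Gamma} now yield
\[
e(x)\le t+\Lambda v(\ell)^2\,\E\big[1+\Gamma^2;\ U\le1+2\Gamma\big]\le\big(M+C\Lambda/\sqrt M\big)v(\ell)^2.
\]
For a large absolute $M$ this gives $\Lambda\le2M$.

Finally, let $\delta\le1/r$. Put $\chi(a)=(a\vee0)^3/(1+a^2)$ and $f=\chi\circ F\in C_c^2(\Rd)$. We have $0\le\chi'\le C$ and $|\chi''|\le C$, and $a-1\le\chi(a)\le a$ for $a\ge0$. We claim that the generator $\mathcal A$ of $X$ satisfies
\begin{equation}\label{eq:gen}
\mathcal Af\le Ch(1)\quad\text{on }B_r.
\end{equation}
Indeed, let $y\in B_r$, and consider
\[
\Xi=F(y+u\Theta)-F(y)=-2u\langle y,\Theta\rangle-u^2.
\]
For $u\le1$ we have $\E\Xi\le0$ and $\E\Xi^2\le Cu^2$, since $\E\langle y,\Theta\rangle^2\le1$. For all $u$ we have $\Xi\le\langle y,\Theta\rangle^2$. Hence $\E f(y+u\Theta)-f(y)\le C(1\wedge u^2)$. Moreover, $\Delta f(y)=4|y|^2\chi''(F(y))-2d\chi'(F(y))\le Cd$. This proves \eqref{eq:gen}.

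Let $t=v(1)^2$ and $\eta=v(r\delta)/v(1)$. The ball lies in a half-space whose boundary is at distance $\delta$ from $x$. So by \eqref{eq:half} and \eqref{eq:iso},
\[
\p^x(\tau>t)\le C\eta,\qquad\E^x(\tau\wedge t)\le C\eta t.
\]
Also $f(x)\le2r\delta\le2\eta$ by \eqref{eq:doub}. Dynkin's formula and \eqref{eq:gen} give $\E^xf(X_{\tau\wedge t})\le C\eta$. The bound on $\Lambda$ implies that $e\le Ct(2+f)$ on $B_r$. Therefore
\[
e(x)=\E^x(\tau\wedge t)+\E^x[e(X_t);\tau>t]\le C\eta t=Cv(r\delta)v(1).\qedhere
\]
\end{proof}

\begin{cor}
The lower bound in \eqref{eq:BGR} holds for all isotropic L\'evy processes with $c=c_0/\sqrt d$, where $c_0$ is absolute. The order $d^{-1/2}$ cannot be improved.
\end{cor}

\begin{proof}
By \eqref{eq:doub}, each expression in \eqref{eq:ball} is, in its range, at least $v(\delta)v(r)/\sqrt d$. For the second claim let $\sigma=0$ and let $\nu$ be the uniform probability on the unit sphere, so that $v(u)=1\vee u$. For $r=\sqrt d$ and $\delta=1/\sqrt d$ we get $\E^x\tau_{B_r}\approx1$, while $v(r)v(\delta)=\sqrt d$.
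\end{proof}

\section{Discussion of assumptions and applications}\label{sec:disc}

\subsection{Necessity of the integral test}

In this subsection $d\ge2$, $\theta$ is fixed, $q=h(1)$, and $z'=z-z_\theta\theta$ is the tangential part of $z$. Constants may depend on $X$ and $\omega$.

\begin{prop}\label{prop:nec}
If $X$ is nondegenerate and $\liminf_{\delta\to0^+}\E^{\delta\theta}\tau_{K_\theta}/v(\delta)>0$, then
\begin{equation}\label{eq:nec}
\Pi\big(\{z:\ z_\theta<\phi(|z'|)/256\}\big)<\infty.
\end{equation}
\end{prop}

\begin{proof}
Write $K=K_\theta$. By \eqref{eq:half} and the Markov property,
\[
\E^{a\theta}\tau_K\le Cv(a)\sqrt t+C\,\p^{a\theta}(\tau_K>t).
\]
Taking $t$ small, we find $c_0,a_0>0$ such that
\begin{equation}\label{eq:hyp}
\p^{a\theta}(\tau_K>T)\ge c_0w(a),\qquad0<a\le a_0.
\end{equation}

We also need the bound
\begin{equation}\label{eq:pos}
1-\beta(\rho,s)\ge c,\qquad s\le\rho.
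\end{equation}
By Lemma~\ref{lem:aniso}(a) there is $C_0\ge1$ with $m_1(u,u)\le C_0$ for all $u$. Let $\eps=1/(2C_0)$. The sum of $|Z_i|$ over the points with $|Z_i|<\eps\rho$ has mean at most $\eps\rho C_0=\rho/2$, so it is less than $\rho$ with probability at least $1/2$. Independently, with probability at least $e^{-C_0/\eps}$ there is no point in $\{|z|\ge\eps\rho,\ z_\theta<\rho\}$. This proves \eqref{eq:pos}.

Let $a_k=\phi(\rho_k/2)$. We consider only $k\ge k_0$, where $k_0$ is so large that $a_k\le a_0\wedge(\rho_k/2)$ for these $k$. Let $\zeta_k$ be the first entrance time of the closed set
\[
G_k=\{y:\ \rho_k\le|y'|\le8\rho_k,\ y_\theta\le a_k\}.
\]
Start the process at $x=\delta\theta$, and define
\begin{align*}
E_k&=\{\zeta_k<T<\tau_\HH,\ X_t-X'_{\zeta_k}\in K\text{ for all }t\in[\zeta_k,T]\},\\
P_k&=\E^x\big[w(X^\theta_{\zeta_k});\ \zeta_k<T\wedge\tau_\HH\big].
\end{align*}
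If $|j-k|\ge4$, $y\in G_j$ and $z\in G_k$, then $|y'-z'|\ge\rho_j/2$, and so $y-z'\notin K$. Hence $E_j\cap E_k=\emptyset$, whichever of $G_j$ and $G_k$ is visited first. By \eqref{eq:hyp} and the strong Markov property, $\p^x(E_k)\ge c_0P_k$. It follows that
\begin{equation}\label{eq:sumP}
c_0\sum_kP_k\le4\,\p^x(T<\tau_\HH)=4w(\delta).
\end{equation}
The strong Markov property at $\zeta_k$ and \eqref{eq:Green} also give
\begin{equation}\label{eq:upG}
\p^x(T<\tau_\HH,\ X_T\in G_k)\le w(a_k)P_k.
\end{equation}

We now bound the left side of \eqref{eq:upG} from below, for $k$ with $a_k>2\delta$. Let
\[
J_k=\{z:\ 2\rho_k\le|z'|<4\rho_k,\ 0<z_\theta<a_k/4\}.
\]
We have $x-\hat Y+Y\in G_k$ if the following two independent events occur:
\begin{itemize}
\item $\hat Y_\theta<\delta$ and $|\hat Y|<\rho_k/2$;
\item some $Z_i$ lies in $J_k$, and the remaining points satisfy $\sum_{j\ne i}\langle Z_j,\theta\rangle<a_k/4$ and $\sum_{j\ne i}|Z_j|<\rho_k/2$.
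\end{itemize}
The first event has probability at least $cw(\delta)$, by \eqref{eq:Harris} and \eqref{eq:pos}. In the second event the index $i$ is unique. By Mecke's formula \cite[Theorem 4.1]{LP} its probability is
\[
\Pi(J_k)\,\p(Y_\theta<a_k/4,\ S_\infty<\rho_k/2)\ge c\,\Pi(J_k)\,w(a_k),
\]
where we used \eqref{eq:Harris}, \eqref{eq:pos} and \eqref{eq:w}. Comparing with \eqref{eq:upG}, we get $P_k\ge cw(\delta)\Pi(J_k)$. We insert this into \eqref{eq:sumP} and let $\delta\to0$, to obtain $\sum_k\Pi(J_k)<\infty$.

If $|z'|<4\rho_k$, then $a_k\ge\phi(|z'|)/64$. So the sets $J_k$ cover the part of the set in \eqref{eq:nec} where $z_\theta>0$ and $|z'|<4\rho_{k_0}$. The rest has finite measure by \eqref{eq:Pi}.
\end{proof}

\begin{thm}\label{thm:iff}
Let $d\ge2$, let $X$ be isotropic with unbounded $h$, and let $\omega$ be a modulus. The following are equivalent, where the constants in {\rm(b)} and {\rm(c)} may depend on $X$ and $D$:
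\begin{enumerate}
\item[\rm(a)] condition \eqref{eq:test} holds;
\item[\rm(b)] \eqref{eq:surv} holds for all $M,r>0$ and all bounded $D$ which are $C^{1,M\omega}$ at scale $r$;
\item[\rm(c)] \eqref{eq:exit} holds for all such $D$.
\end{enumerate}
\end{thm}

\begin{proof}
Condition \eqref{eq:test} is unchanged when $\omega$ is multiplied by a constant. So (a) implies (b) by Theorem~\ref{thm:surv}, and (b) implies (c) by the proof of Theorem~\ref{thm:exit}.

Assume (c). We saw in Section~\ref{sec:prel} that $K_\theta$ is $C^{1,M\omega}$ for some $M$. For small $\delta$ it contains $B(\delta\theta,\delta/2)$. Hence Proposition~\ref{prop:nec} applies, and \eqref{eq:nec} holds. Since $d\ge2$, for $u\le1$ the set $\{0<z_\theta<\phi(|z'|)/256\}$ occupies a proportion at least $c\,\omega(u)$ of the sphere $\{|z|=u\}$. Thus $\int_{(0,1]}\omega\,d\mu<\infty$. As $\mu((1,\infty))<\infty$, (a) follows from Lemma~\ref{lem:iso}(b).
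\end{proof}

For non-isotropic processes we do not have a single necessary and sufficient test. In particular, we do not claim that (iii) of Theorem~\ref{thm:surv} is necessary. Example~\ref{ex:cyl} shows that (iv) is optimal in its class.

\subsection{Examples}

\begin{exmp}
Case (i) of Theorem~\ref{thm:surv} puts no restriction on $\nu$ beyond isotropy. The measure may be concentrated on a lacunary sequence of spheres, it may be finite, and a Gaussian part may or may not be present.
\end{exmp}

\begin{exmp}
If $h(u)\approx u^{-\alpha}$ near $0$, then \eqref{eq:test} is Dini's condition, because $\int_0^1\log(1/u)\,d\omega(u)=\int_0^1\omega(u)\,du/u$. For the geometric stable process, with $\psi(\xi)=\log(1+|\xi|^\alpha)$, the test reads $\int_0^1\log\log(e/u)\,d\omega(u)<\infty$. It is passed by a modulus equal to $1/\log(1/u)$ near $0$, which is not Dini.
\end{exmp}

\begin{exmp}
Let $X$ be nondegenerate and satisfy the weak lower scaling condition $v(\lambda u)\le C\lambda^av(u)$ for $\lambda,u\le1$, with some $a>0$. Then case (iii) applies to $\omega(u)=u^\gamma$ for every $\gamma\in(0,1]$. No upper scaling and no density of $\nu$ are needed.
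\end{exmp}

\begin{exmp}\label{ex:cyl}
Let $d\ge2$, $0<\alpha<2$, $\psi(\xi)=\sum_i|\xi_i|^\alpha$ and $\theta=e_d$. Then $X'$ and $X^\theta$ are independent. For $t\le\rho^\alpha$ and $s>0$,
\[
\p(\rho\le|X'_t|<2\rho)\ge ct\rho^{-\alpha},\qquad\p(0<X^\theta_t<s)\ge c(1\wedge st^{-1/\alpha}),
\]
with $c=c(d,\alpha)$. Integrating the product against $dt/t$, we see that for large $k$ the part of the set in \eqref{eq:nec} with $\rho_k\le|z'|<2\rho_k$ has $\Pi$-measure at least $c\,g_\alpha(\omega(\rho_k))$. So if \eqref{eq:galpha} fails, then by Proposition~\ref{prop:nec} the lower bounds in \eqref{eq:surv} and \eqref{eq:exit} fail for $K_\theta$. For $\alpha=2$ the same conclusion follows from Theorem~\ref{thm:iff}.
\end{exmp}

\begin{exmp}\label{ex:vg}
Let $d=2$ and $\psi(\xi)=\log(1+\xi_1^2)+\log(1+\xi_2^2)$. The coordinates are independent and identically distributed, so $h_\theta(r)\ge h_{e_1}(\sqrt2\,r)\ge h(r)/4$, and $X$ is nondegenerate. Each coordinate at time $t$ has the law of $\sqrt{2\gamma_t}\,N$, where $\gamma_t$ is gamma with shape $t$ and $N$ is an independent standard normal variable. As $t\to0$, the variable $\gamma_t^t$ tends in law to the uniform distribution on $(0,1)$. Hence $(|X_t^{e_1}|^{2t},|X_t^{e_2}|^{2t})$ tends in law to a pair $(U_1,U_2)$ of independent uniform variables, and
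\[
\p\big(|X_t^{e_2}|<|X_t^{e_1}|^2/512\big)\to\p(U_2<U_1^2)=1/3.
\]
Thus \eqref{eq:nec} fails for $\omega(u)=u$ and $\theta=e_2$. By Proposition~\ref{prop:nec}, the lower bound in \eqref{eq:BGR} fails for the unit disc with any $c>0$. So in the conjecture of \cite{BGR} isotropy cannot be replaced by nondegeneracy.
\end{exmp}

\end{document}
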